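\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\GM}{\operatorname{GM}}
\newcommand{\RLM}{\operatorname{RLM}}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\Eval}{\operatorname{Eval}}
\newcommand{\Ap}{\mathit{Ap}}
\newcommand{\Gp}{\mathit{Gp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xl}{\mathsf{l}}
\newcommand{\xr}{\mathsf{r}}
\newcommand{\xs}{\mathsf{s}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title{Pointlike sets and flows at every level of\\ Krohn--Rhodes complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Margolis, Rhodes and Schilling have announced that the Krohn--Rhodes complexity of a finite semigroup is computable. We show that any algorithm for complexity solves considerably stronger problems. For every $k$ it computes the pointlike sets of the pseudovariety $C_k$ of semigroups of complexity at most $k$, and those of the intermediate level $C_k*\Gp$. It also decides the existence of flows of complexity at most $k$ with values in an arbitrary finite lattice. We prove as well that membership in $C_k$ is PSPACE-hard for each fixed $k\geqslant 1$. Finally, we construct a group mapping monoid of complexity $2$ that passes the evaluation test proposed by those authors for complexity $1$. The reduction, the hardness theorem and the example are unconditional. The example exposes a gap in the announced proof of decidability, and we do not fill that gap.
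\end{abstract}

\section{Introduction}

By the Krohn--Rhodes Theorem~\cite{KR65}, groups and aperiodic semigroups suffice to build every finite semigroup by wreath products and division. The complexity $Sc$ of a finite semigroup $S$ counts the group factors in the most economical such construction~\cite{KR68}. Write $\Ap$ and $\Gp$ for the pseudovarieties of finite aperiodic semigroups and finite groups. The semigroups of complexity at most $k$ form the pseudovariety $C_k$, where
\[
C_0=\Ap,\qquad C_{k+1}=\Ap*\Gp*C_k=C_k*\Gp*\Ap .
\]

The standard strengthening of the membership problem for a pseudovariety $V$ is the computation of its pointlike sets. A subset of $S$ is \emph{$V$-pointlike} if every relational morphism from $S$ to a member of $V$ relates all elements of the subset to a common element. We have $S\in V$ exactly when no pointlike set has two elements. This paper shows that, for the complexity hierarchy taken as a whole, the stronger problem reduces to the weaker one.

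\subsection{History and known results}

Pointlike sets were computed for $\Ap$ by Henckell~\cite{Hen} and for $\Gp$ by Ash~\cite{Ash}. The work of Place and Zeitoun on star-free closure~\cite{PZ19} covers $\Ap*\Gp$. Almeida~\cite{Alm} related pointlike sets to the separation of regular languages. In general, decidable membership does not make pointlike sets computable~\cite{RS99}.

The main tool for complexity itself is the Presentation Lemma~\cite{AHNR}, \cite[Section~4.14]{RS09}. Henckell, Rhodes and Steinberg~\cite{HRS} recast it in terms of flows and derived a computable lower bound. Margolis, Rhodes and Schilling state in~\cite{MRS1} that this bound is exact for complexity $1$, and in~\cite{MRS2} that a refinement is exact in general. Their main theorem~\cite[Theorem~1.5]{MRS2} is the following statement.
\begin{quote}
\textbf{(D)} Given a finite semigroup $S$ and $k\geqslant0$, one can decide whether $Sc\leqslant k$.
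\end{quote}
They also treat $C_k$-pointlike \emph{subgroups}, but not arbitrary pointlike sets or the levels $C_k*\Gp$. Subsequent papers of Margolis and Rhodes~\cite{MR1,MR2} study aperiodic flows.

\subsection{Preliminaries, main results, and proof outline}

All semigroups other than free ones are finite, and maps act on the right. A group mapping ($\GM$) semigroup $S$ acts faithfully on both sides of a $0$-minimal regular ideal with non-trivial maximal subgroup $G$. An $\mathcal R$-class of that ideal has the form $G\times B$, and the induced action on $B$ defines the quotient $\RLM(S)$. One has $Sc\leqslant 1+\RLM(S)c$. See~\cite[Chapter~4]{RS09} for this background. Separation and flow problems are defined in Section~\ref{sec:background}.

\begin{thm}\label{main}
There is an algorithm which, using an oracle for complexity, does the following for every $k\geqslant0$.
\begin{enumerate}
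\item For $V=C_k$ and for $V=C_k*\Gp$, it computes the $V$-pointlike subsets of a given semigroup and decides $V$-separability of a given finite family of regular languages. In particular it decides membership in $C_k*\Gp$.
\item It decides whether a given flow problem, in an arbitrary finite lattice, has a solution on an automaton of complexity at most $k$.
\end{enumerate}
Hence \textup{(D)} is equivalent to the decidability of the problems in \textup{(1)}, and also to that of the problem in \textup{(2)}.
\end{thm}

Part (1) covers every finite semidirect product of copies of $\Ap$ and $\Gp$ whose leftmost factor is $\Ap$. The same reduction gives a lower bound on the cost of computing complexity.

\begin{thm}\label{hard}
For each fixed $k\geqslant1$, deciding whether $Sc\leqslant k$ is \textup{PSPACE}-hard, even when $S$ is given by its multiplication table.
\end{thm}

The proof of (D) in~\cite{MRS2} goes through a test for $\GM$ semigroups. It asserts that $Sc\leqslant k$ if and only if $\RLM(S)c\leqslant k$ and the evaluation transformation semigroup $\Eval_{k-1}$ has no contradiction \cite[Theorems~3.1 and~3.2]{MRS2}. The construction used for Theorem~\ref{main} shows that this fails for $k=1$.

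\begin{thm}\label{counter}
There is a $\GM$ monoid $S$ with $\RLM(S)c=1$ and $Sc=2$ such that no state of $\Eval_0$ is a contradiction.
\end{thm}

None of our proofs uses a result of~\cite{MRS1,MRS2}. Theorem~\ref{main} strengthens (D), however (D) is proved, to the computability of all the pointlike sets and flows listed there. Theorem~\ref{counter} contradicts neither (D) nor the lower bound of~\cite{HRS}. It does show that the argument for (D) in~\cite{MRS1,MRS2} needs repair. We have not found an independent proof of (D), so the decidability conclusions of Theorem~\ref{main} remain conditional on it.

The proof of Theorem~\ref{main} moves up the hierarchy twice. We first encode an arbitrary flow problem at level $k$ as a set-partition flow problem, and hence as the separation of two languages at level $k+1$. We then let the answer to a separation problem drive an idempotent-generated monoid of large known complexity. The complexity of the resulting automaton reveals the level at which separation first becomes possible. This is done in Section~\ref{sec:main}. Section~\ref{sec:counter} proves Theorem~\ref{counter}.

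\section{Background}\label{sec:background}

\subsection{Automata, cascades and separation}

Automata are finite and deterministic, and they are complete unless called partial. A \emph{$V$-automaton} is one whose transition semigroup lies in $V$. The complexity of an automaton is that of its transition semigroup. We write $[n]=\{1,\dots,n\}$, $T_n$ for the full transformation monoid on $[n]$, and $S^1$ for $S$ with a new identity adjoined. We use the following standard facts from~\cite{Eil} and~\cite{RS09}.

\begin{itemize}
\item[(F1)] We have $C_m*C_n=C_{m+n}$. Each of $C_k$ and $C_k*\Gp$ is closed under adjoining an identity or a zero.
\item[(F2)] If $I$ is an aperiodic ideal of $S$, then $Sc=(S/I)c$. This is a case of the Fundamental Lemma of Complexity. In particular, adding letters that act as constants or as the identity does not raise the complexity of an automaton.
\item[(F3)] We have $T_nc=n-1$. Semigroups of partial injections have complexity at most $1$. Complexity is at most the number of terms in a longest chain of $\mathcal J$-classes containing non-trivial groups.
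\item[(F4)] A cascade of a $W$-automaton driven by a $V$-automaton is a $(W*V)$-automaton. Conversely, in a $(W*V)$-automaton over $X$ with an initial state, the state reached by a word is determined by the state it reaches from $(1,1)$ in a cascade
\[
(u,t)x=\bigl(u\,\lambda(t,x),\;t\,(x\theta)\bigr),\qquad (u,t)\in U^1\times T^1 .
\]
Here $U\in W$, $T\in V$, $\lambda(t,x)\in U$, and $\theta\colon X^+\to T$ is a morphism. If $W=\Gp$, we may use the group $U$ in place of $U^1$.
\item[(F5)] For an $(\Ap*V)$-automaton over $X$ there is a morphism $\theta\colon X^+\to U\in V$ with the following property. If $w\theta$ is idempotent, then $w^N$ and $w^{N+1}$ act identically for all large $N$. This holds because the projection from a wreath product with aperiodic left factor is an aperiodic morphism.
\end{itemize}

Languages $L_1,\dots,L_m$ are \emph{$V$-separable} if there is a $V$-automaton with an initial state in which no state is reached by a word from every $L_j$. Let $s_1,\dots,s_m\in S$, and let $L_j$ consist of the words over the alphabet $S$ with product $s_j$. Then $\{s_1,\dots,s_m\}$ is $V$-pointlike exactly when these languages are not $V$-separable~\cite{Alm}.

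\subsection{Flow problems and Horn systems}

The next definition adds an initial condition and a set of permitted values to the flow lattices of~\cite[Section~2]{HRS}.

\begin{definition}
A \emph{flow problem} over $X$ consists of a finite lattice $L$, a meet-closed relation $R_x\subseteq L\times L$ for each $x\in X$, an element $l_0\in L$, and a downward closed set $K\subseteq L$. A \emph{solution} on an automaton with states $Q$ and initial state $q_0$ is a map $f\colon Q\to K$ such that $q_0f\geqslant l_0$ and $(qf,(qx)f)\in R_x$ for all $q$ and $x$.
\end{definition}

Separation is a special case. Suppose that one automaton with states $D$ and initial state $d_0$ accepts $L_j$ by the set $F_j$, for $j=1,\dots,m$. Take $L$ to be the lattice of subsets of $D$, with $R_x=\{(Y,Y'):Yx\subseteq Y'\}$ and $l_0=\{d_0\}$. Let $K$ consist of the sets that are disjoint from some $F_j$. An automaton carries a solution exactly when it separates $L_1,\dots,L_m$.

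We will use a normal form in which all constraints along transitions are equivalences.

\begin{definition}
A \emph{Horn system} over $X$ consists of the following data:
\begin{itemize}
\item a finite set of \emph{atoms}, with a distinguished atom $i$;
\item a family $\mathcal C$ of \emph{admissible} sets of atoms, which contains $\emptyset$ and is closed under pairwise intersection;
\item for each $x\in X$, a finite list of pairs of atoms, called the \emph{wires} of $x$.
\end{itemize}
A pair $(C,C')$ \emph{respects} $x$ if $a\in C\Leftrightarrow a'\in C'$ for every wire $(a,a')$ of $x$. A \emph{solution} on an automaton is a map $f\colon Q\to\mathcal C$ such that $i\in q_0f$ and $(qf,(qx)f)$ respects $x$ for all $q$ and $x$.
\end{definition}

\begin{lem}\label{horn}
From a flow problem one can construct a Horn system that has solutions on the same accessible automata.
\end{lem}

\begin{proof}
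Take atoms $[m]$ and $[x,m]$ for $m\in L$ and $x\in X$. Put $i=[l_0]$ and give $x$ the wires $([x,m],[m])$. The admissible sets are $\emptyset$ and the sets
\[
\{[m]:m\leqslant l\}\cup\{[x,m]:x\in X,\ m\leqslant l_x\},
\]
where $l\in K$ and $(l,l_x)\in R_x$ for all $x$. This family is closed under intersection because $K$ is downward closed and each $R_x$ is meet-closed.

A solution $f$ of the flow problem gives a solution of the system by taking $l=qf$ and $l_x=(qx)f$ at $q$. Conversely, a solution of the system is non-empty at $q_0$. The wires for the bottom element of $L$ then make it non-empty at every accessible state. The wires say that $l_x$ at $q$ equals $l$ at $qx$, so the elements $l$ solve the flow problem.
\end{proof}

\subsection{Set-partition flows and the Presentation Lemma}

From now on $G=\Z/2$, written additively. The lattice $\SP(G\times B)$ consists of the pairs $(Y,\Pi)$, where $Y\subseteq G\times B$ and $\Pi$ is an equivalence relation on $Y$. It is ordered by inclusion in both coordinates. A pair is a \emph{cross-section} if no block contains both $(0,b)$ and $(1,b)$ for any $b$, and a \emph{contradiction} otherwise.

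Let $x$ be a partial map on $G\times B$. The pair $((Y,\Pi),(Y',\Pi'))$ is \emph{stable} for $x$ if $Yx\subseteq Y'$ and
\begin{equation}\label{stable}
r\mathrel{\Pi}r'\iff rx\mathrel{\Pi'}r'x
\qquad\text{whenever } r,r'\in Y\text{ and } rx,\ r'x\text{ are defined.}
\end{equation}
The stable pairs form a meet-closed relation, the \emph{free flow} along $x$.

A \emph{monomial automaton} is a partial automaton on $G\times B$, with a base point $b_0\in B$, that has two properties. Its letters commute with translation of the $G$-coordinate. For all $b,b'\in B$ and $g\in G$ it has a letter $\varepsilon_{b,g,b'}$, defined only on $G\times\{b\}$, that sends $(g',b)$ to $(g'+g,b')$.

A \emph{flow} for a monomial automaton is a solution of the flow problem given by the free flows, the initial value consisting of the single point $(0,b_0)$, and the cross-sections as permitted values. For a flow, the values at $q$ and $qw$ form a stable pair for every word $w$. Let $K_g$ be the set of non-empty words taking $(0,b_0)$ to $(g,b_0)$, so that $K_gK_h\subseteq K_{g+h}$.

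The next lemma is a form of the Presentation Lemma; compare~\cite[Theorem~4.14.20]{RS09} and~\cite[Section~2.3]{MRS2}. We include a proof.

\begin{lem}\label{PL}
A monomial automaton has a flow on a $C_k$-automaton if and only if $K_0$ and $K_1$ are $C_{k+1}$-separable.
\end{lem}

\begin{proof}
Given a flow, number the blocks at each state by distinct elements of $[2|B|]$. By~\eqref{stable} each transition induces a partial injection of these numbers, which we extend to a permutation. This gives a $(\Gp*C_k)$-automaton that follows the block containing $(0,b_0)w$ for as long as that point is defined. No block contains both $(0,b_0)$ and $(1,b_0)$, so this automaton separates $K_0$ from $K_1$.

Conversely, apply (F5) with $V=\Gp*C_k$ to a separating automaton. Suppose that $u\theta=v\theta$ with $u\in K_0$ and $v\in K_1$. Choose $m$ with $u^m\theta$ idempotent and put $w=vu^{m-1}\in K_1$. For large $N$ the words $w^N$ and $w^{N+1}$ act identically, although one lies in $K_0$ and the other in $K_1$. This is impossible, so $\theta$ separates the two languages. By (F4) they are separated by a cascade $\Gamma\times T^1$ with $\Gamma$ a group and $T\in C_k$.

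Form the product of this cascade with the monomial automaton. Call a strongly connected component \emph{closed} if no defined transition leaves it. Choose an accessible closed component $Z$ and put
\[
Z(\gamma,t)=\{r\in G\times B:(\gamma,t,r)\in Z\}.
\]
Such a set cannot contain both $(0,b)$ and $(1,b)$. Otherwise, appending $\varepsilon_{b,0,b_0}$ would give words of $K_0$ and $K_1$ that reach the same state of the cascade.

Left multiplication by $\Gamma$ permutes the closed components. Let $\Gamma_0$ be the stabilizer of $Z$. If $Z(\gamma,t)$ meets $Z(\gamma',t)$, then $\gamma'\gamma^{-1}Z$ meets $Z$, and so $\gamma'\gamma^{-1}\in\Gamma_0$. If $\gamma'\gamma^{-1}\in\Gamma_0$, then $Z(\gamma,t)=Z(\gamma',t)$. Thus for fixed $t$ the non-empty sets $Z(\gamma,t)$ are the blocks of a cross-section, which we assign to $t$.

A letter multiplies $\gamma$ and $\gamma'$ on the right by the same element, and so leaves $\gamma'\gamma^{-1}$ unchanged. Since $Z$ is closed, every transition of $T^1$ therefore gives a stable pair. Applying a letter $\varepsilon_{b,g,b_0}$ shows that $(0,b_0)$ occurs at some $t$. We take this $t$ as the initial state.
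\end{proof}

\subsection{The flow monoid and the evaluation test}\label{sec:eval}

We recall what is needed from~\cite[Sections~2, 4 and~5]{HRS} and~\cite[Sections~2.2 and~2.4]{MRS2}. Let $L=\SP(G\times B)$. For a meet-closed relation $f$ on $L$, let $f^\omega$ be its idempotent power and put
\[
\overleftarrow f=\{(l,l):l\in\operatorname{Dom}f\},\qquad
f^{\omega+\star}=\{(l,l')\in f^\omega:(l',l')\in f\}.
\]
The flow monoid $M_0(L)$ is the least monoid of relations that contains the free flows and is closed under these two operations. The vacuum is the product of all the $\overleftarrow f$, so it belongs to $M_0(L)$.

The \emph{forward flow} of $l$ along $f$ is the least $l'$ such that $(l'',l')\in f$ for some $l''\geqslant l$. Every state of $\Eval_0$ lies below the result of applying to a single point a sequence of forward flows along elements of $M_0(L)$. If $l\leqslant\ell$ and $(\ell,\ell')\in f_1\cdots f_m$, then the successive forward flows of $l$ along $f_1,\dots,f_m$ end below $\ell'$. This gives the following lemma.

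\begin{lem}\label{evaltest}
Suppose that every $f\in M_0(L)$ contains a pair of cross-sections whose underlying sets are all of $G\times B$. Then $\Eval_0$ has no contradiction.
\end{lem}

The cross-sections we construct are $G$-invariant. Our argument therefore applies equally to the Rhodes lattice, the other choice of $L$ in~\cite{MRS2}.

\section{Pointlike sets and flows from complexity}\label{sec:main}

\subsection{From separation to complexity}

For $N\geqslant1$ let $H_N$ consist of the identity and the non-permutations in $T_{N+2}$. This monoid is generated by idempotents~\cite{How}. It contains a copy of $T_{N+1}$, and its $\mathcal J$-classes with non-trivial groups are those of ranks $2,\dots,N+1$. Hence $H_Nc=N$ by (F3).

Let $\mathcal D$ be an automaton over $X$ with states $D$ and initial state $d_0$. Let the disjoint sets $F_1,F_2\subseteq D$ accept the languages $L_1,L_2$. Fix $N\geqslant1$ at least as large as the complexity of $\mathcal D$, and write $H=H_N$. Define a partial automaton $\mathcal S$ on $D\times H$, with letters $x\in X$ and $\#_a$ for $a\in H$, by
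\[
(d,h)x=(dx,h),\qquad
(d,h)\#_a=\begin{cases}(d_0,ha)&\text{if }d\in F_1,\\ (d_0,h)&\text{if }d\in F_2,\\ \text{undefined}&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{shift}
For every $k\geqslant0$, the automaton $\mathcal S$ has complexity at most $N+k$ if and only if $L_1$ and $L_2$ are $C_k$-separable.
\end{prop}

\begin{proof}
Suppose that a $C_k$-automaton $\mathcal T$ accepts every word of $L_1$ and no word of $L_2$. Consider a word
\[
w=w_0\,\#_{a_0}\,w_1\,\#_{a_1}\cdots\#_{a_{m-1}}\,w_m,\qquad w_j\in X^* .
\]
Its action on $\mathcal S$ is determined by the following data.
\begin{enumerate}
\item[(i)] The action of $w_0$ on $D$, whether $m>0$, and if so the element $a_0$.
\item[(ii)] The state $d_0w_m$, and whether all of $w_1,\dots,w_{m-1}$ lie in $L_1\cup L_2$.
\item[(iii)] The ordered product of those $a_j$, $1\leqslant j<m$, for which $\mathcal T$ accepts $w_j$.
\end{enumerate}
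We compute each of these with an automaton.

For (i), multiply in the transition monoid of $\mathcal D$, and stop in a sink state at the first letter $\#_a$. The words containing such a letter form an ideal of left zeros. By (F2) this automaton has complexity at most $N$.

For (ii), run $\mathcal D$ and reset it to $d_0$ at each $\#_a$. Let it drive a flag that moves only forward through the values ``no $\#_a$ yet'', ``valid'' and ``invalid''. The flag is aperiodic, so the complexity is again at most $N$.

For (iii), run $\mathcal T$ with a reset at each $\#_a$, alongside a flag recording whether such a letter has occurred. Let these drive right multiplication in $H$. This cascade has complexity at most $N+k$.

The semigroup of $\mathcal S$ divides that of the product of the three automata. Its complexity is therefore at most $N+k$.

Conversely, suppose that $\mathcal S$ has complexity at most $N+k$ and that the languages are not $C_k$-separable. We have
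\[
C_{N+k}=(C_{N-1}*\Gp)*C_k .
\]
Apply (F4) to $\mathcal S$, completed by a sink and started at $(d_0,1)$. We obtain a cascade $U^1\times T^1$ with $U\in C_{N-1}*\Gp$ and $T\in C_k$. By inseparability, some $u\in L_1$ and $v\in L_2$ have the same value in $T^1$.

Fix an ordering of $H$. For $a\in H$ let $z_a$ be the concatenation, over $b\in H$, of $u\#_b$ if $b=a$ and $v\#_b$ if $b\neq a$. All the $z_a$ have the same value $t\in T$, and $(d_0,h)z_a=(d_0,ha)$. Choose $m$ with $e=t^m$ idempotent and put $y_a=z_az_1^{m-1}$. Then $y_a$ has value $e$, and still $(d_0,h)y_a=(d_0,ha)$.

When read from a state with second coordinate $e$, the word $y_a$ keeps that coordinate and multiplies the first by some $u_a\in U$. Hence $u_{a_1}\cdots u_{a_j}$ determines the state of the cascade after $y_1y_{a_1}\cdots y_{a_j}$. It therefore determines $a_1\cdots a_j$. Thus $H$ divides $U$.

We finish with the type II argument of Rhodes and Tilson~\cite{RT}. The monoid $H$ divides $U'\wr\Gamma$ for some $U'\in C_{N-1}$ and some group $\Gamma$. Its idempotent generators lift to idempotents, and these have trivial $\Gamma$-coordinate. So $H$ divides a direct power of $U'$, contradicting $Hc=N$.
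\end{proof}

\subsection{From Horn systems to set-partition flows}\label{sec:encode}

Fix a Horn system over $X$ and an integer $k\geqslant0$, and put $n=k+1$. We represent admissible sets by subgroups of a cyclic group. The use of a cyclic letter to force a partition to be invariant is familiar from the Tall Fork~\cite[Section~4.14]{RS09} and from~\cite{MR2}.

Choose distinct primes $p_C$ for $C\in\mathcal C$. Choose a further prime $p$, larger than these and than the number of wires of any letter. Put
\[
E_0=\prod_{C\in\mathcal C}\Z/p_C,\qquad E=E_0\times\Z/p,\qquad h_*=(1,\dots,1)\in E_0 .
\]
The group $E$ is cyclic with generator $(h_*,1)$. For an atom $a$, let $h_a\in E_0$ have $C$-coordinate $0$ if $a\in C$ and $1$ otherwise. Then $h_a\neq0$, because $\emptyset\in\mathcal C$. Let $D_C\leqslant E_0$ be the subgroup on which the $C$-coordinate vanishes.

\begin{lem}\label{subgroups}
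We have $h_*\notin D_C$ and $\{a:h_a\in D_C\}=C$. For every subgroup $D\leqslant E_0$ with $h_*\notin D$, the set $\{a:h_a\in D\}$ is admissible.
\end{lem}

\begin{proof}
The first sentence is immediate. Every proper subgroup of $E_0$ is the intersection of a non-empty family of the $D_C$. The associated set of atoms is the intersection of the corresponding sets $C$.
\end{proof}

Let $B_0=E\sqcup\{u_0,u_1,w_0,w_1\}$. Define a permutation $\sigma$ of $G\times B_0$ by
\[
(g,r)\mapsto(g,r+(h_*,1))\quad(r\in E),\qquad
(g,u_0)\leftrightarrow(g,u_1),\qquad
(g,w_0)\mapsto(g,w_1)\mapsto(g+1,w_0).
\]
Put $B=B_0\times[n]$ and $b_0=(u_0,1)$, and write points of $G\times B$ as $(g,r,t)$. The monomial automaton $\mathcal P_k$ has the letters $\varepsilon_{b,g,b'}$ and the following further letters.
\begin{itemize}
\item Each $\varphi\in T_n$ acts on the coordinate $t$.
\item The letter $\tau$ applies $\sigma$ to $(g,r)$ if $t=1$, and fixes the points with $t\neq1$.
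\item The letters $x\in X$, $\iota$, $\nu$ and $\kappa$ keep $g$ and $t$. They act on $r$ as follows, and are undefined elsewhere:
\[
\begin{array}{rl}
x:&(0,0)\mapsto(0,0),\ \text{ and }\ (0,j)\mapsto(0,j),\ (h_a,j)\mapsto(h_{a'},j)\\
 &\text{if $(a,a')$ is the $j$-th wire of $x$, } j\geqslant1;\\[2pt]
\iota:&u_0\mapsto(0,0),\quad u_1\mapsto(h_i,0);\\[2pt]
\nu:&(0,0)\mapsto w_0,\quad(h_*,0)\mapsto w_1;\\[2pt]
\kappa:&u_0\mapsto u_0,\quad u_1\mapsto u_0 .
\end{array}
\]
\end{itemize}

For $C\in\mathcal C$, partition $B_0$ into the cosets of $D_C\times\{0\}$ in $E$ and the sets $\{u_0,u_1\}$, $\{w_0\}$, $\{w_1\}$. Let $\ell_{C,t}$ be the cross-section whose blocks are the sets $\{g\}\times\pi\times\{t\}$, where $g\in G$ and $\pi$ is one of these parts.

\begin{lem}\label{table}
The pair $(\ell_{C,t},\ell_{C',t'})$ is stable
\begin{itemize}
\item for $\varphi$ if $C'=C$ and $t'=t\varphi$, and for $\tau$ if $C'=C$ and $t'=t$;
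\item for $x\in X$ if $t'=t$ and $(C,C')$ respects $x$;
\item for $\iota$ if $t'=t$ and $i\in C'$, and for $\nu$ and $\kappa$ if $t'=t$;
\item for $\varepsilon_{b,g,b'}$ if $t'$ is the last coordinate of $b'$.
\end{itemize}
\end{lem}

\begin{proof}
For $x$, points with different $g$ or different $j$ are inequivalent on both sides. For the two points belonging to a wire $(a,a')$, condition~\eqref{stable} says that $h_a\in D_C\Leftrightarrow h_{a'}\in D_{C'}$. For $\iota$ it says that $h_i\in D_{C'}$, and for $\nu$ that $h_*\notin D_C$. These hold by Lemma~\ref{subgroups}. The letters $\varphi$ and $\tau$ map blocks bijectively to blocks. The letters $\kappa$ and $\varepsilon_{b,g,b'}$ are defined on at most one block for each element of $G$, and they send these blocks to inequivalent points.
\end{proof}

The coordinate $t$ prevents an automaton of complexity $k$ from counting applications of $\sigma$.

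\begin{lem}\label{hidden}
For every $C_k$-automaton over the alphabet of $\mathcal P_k$ there is a word $y$ with two properties. In $\mathcal P_k$ it preserves the set of points with $t=1$ and acts on it as $\sigma$. In the given automaton $y^N$ and $y^{N+1}$ act identically for large $N$.
\end{lem}

\begin{proof}
For $k=0$ take $y=\tau$. Now let $k\geqslant1$.

We first recall why $T_n\notin\Gp*C_{k-1}$. Let $R$ be a subsemigroup of $\Gamma\wr U$, with $\Gamma$ a group. Let $\psi\colon R\to T_n$ be onto and let $\pi\colon R\to U$ be the projection. Suppose that $s\pi=s'\pi$, and let $j\in[n]$. Choose $r$ in the minimal ideal of $R$ such that $r\psi$ is the constant map to $j$. Choose an idempotent $e$ of that ideal with $rse=rs$. Then $(rs'e)\pi=(rs')\pi$. The $\Gamma$-component of an idempotent is trivial at every point fixed by its $U$-component, so $rs'e=rs'$. Thus the constant map $e\psi$ fixes both $j(s\psi)$ and $j(s'\psi)$, and these points are equal. It follows that $\psi$ factors through $\pi$, and hence that $Uc\geqslant k$.

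Take $\theta$ from (F5) with $V=\Gp*C_{k-1}$. By the preceding paragraph there are words $u,v$ over $T_n$ with $u\theta=v\theta$ that define different elements of $T_n$. After multiplying both on the left and right by suitable letters, we may assume that $1u=1\neq1v$. Let $\rho\in T_n$ be the constant map to $1$. On the points with $t=1$, the word $u\tau\rho$ acts as $\sigma$ and $v\tau\rho$ acts as the identity. Choose $m$ with $(v\tau\rho)^m\theta$ idempotent, and put $y=(u\tau\rho)(v\tau\rho)^{m-1}$.
\end{proof}

\begin{prop}\label{universal}
The Horn system has a solution on a $C_k$-automaton if and only if $\mathcal P_k$ has a flow on a $C_k$-automaton.
\end{prop}

\begin{proof}
Let $f$ be a solution on $Q$. Let $\iota$ act on $Q$ as the constant map to $q_0$, and let the other new letters act as the identity. On $[n]$, let $\varphi$ act naturally and let $\varepsilon_{b,g,b'}$ act as the constant map to the last coordinate of $b'$. The other letters act trivially on $[n]$. The product automaton $Q\times[n]$, started at $(q_0,1)$, has complexity at most $k$ by (F2) and (F3). By Lemma~\ref{table}, the map $(q,t)\mapsto\ell_{qf,t}$ is a flow.

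Conversely, let $q\mapsto(Y_q,\Pi_q)$ be a flow on a $C_k$-automaton with initial state $q_0$. Take $y$ from Lemma~\ref{hidden} and put $z=y^N$, where $N$ is a large multiple of the order of $\sigma$. We only use points with $t=1$, and we omit that coordinate. The word $z$ fixes all these points. Every state of the form $q=q'z$ satisfies $qy=q$, so on these points $Y_q$ and $\Pi_q$ are invariant under $\sigma$.

Call $q$ \emph{full} if $qy=q$ and $\{0\}\times E\subseteq Y_q$. If $q$ is full and $x\in X$, then $Y_{qxz}$ contains $(0,(0,0))$, and hence $qxz$ is full. Letting $x$ act as $xz$ makes the full states a $C_k$-automaton over $X$.

At a full state $q$, the restriction of $\Pi_q$ to $\{0\}\times E$ is translation invariant. It is therefore the coset partition of a subgroup $E_q\leqslant E$. Put
\[
D_q=\{h\in E_0:(h,0)\in E_q\},\qquad qf=\{a:h_a\in D_q\}.
\]
Suppose that $h_*\in D_q$. Then $(0,w_0)$ and $(0,w_1)$ are equivalent at $q\nu z$. Applying $\sigma$ shows that $(0,w_1)$ and $(1,w_0)$ are equivalent there too, which violates the cross-section condition. So $h_*\notin D_q$, and $qf$ is admissible by Lemma~\ref{subgroups}.

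Let $(a,a')$ be the $j$-th wire of $x$. Apply~\eqref{stable} to the word $xz$ and the points $(0,(0,j))$ and $(0,(h_a,j))$. This gives $h_a\in D_q\Leftrightarrow h_{a'}\in D_{qxz}$, so all wires are respected.

Finally, $(0,u_0)$ and $(0,u_1)$ both occur at $q_0z$. They are equivalent there because $\kappa$ sends them to the same point. Hence $q_1=q_0z\iota z$ is full and $i\in q_1f$. With $q_1$ as initial state, $f$ is a solution.
\end{proof}

\subsection{Proof of the main theorem}

It remains to handle the levels $C_k*\Gp$. We do so by hiding the input from the rightmost aperiodic factor. Identify $X$ with the non-zero residues modulo $m=|X|+1$. Decode a word over $\{\mathsf t,\#\}$ as follows: at each $\#$, record modulo $m$ the total number of letters $\mathsf t$ read so far, and then discard the zeros. For a regular language $L$ over $X$, let $L'$ be the regular language of words that decode into $L$.

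\begin{lem}\label{half}
The languages $L_1,\dots,L_r$ are $(C_k*\Gp)$-separable if and only if $L_1',\dots,L_r'$ are $C_{k+1}$-separable.
\end{lem}

\begin{proof}
A separating automaton for the $L_j$, driven by a counter modulo $m$, separates the $L_j'$. By (F1) and (F4) its semigroup lies in $C_k*\Gp*\Gp\subseteq C_{k+1}$.

Conversely, by (F4) we may assume that the $L_j'$ are separated by a cascade $U^1\times T^1$ with $U\in C_k*\Gp$ and $T$ aperiodic. Choose a positive multiple $N$ of $m$ such that $s^N=s^{N+1}$ for all $s\in T$. For $0\leqslant x<m$ put
\[
z_x=\mathsf t^{N+x}\,\#\,\mathsf t^{N+m-x}.
\]
These words have a common value $s\in T$. After the prefix $z_0^N$, each $z_x$ fixes the second coordinate $s^N$ and multiplies the first by an element $u_x\in U$. The word $z_0^Nz_{x_1}\cdots z_{x_j}$ decodes to $x_1\cdots x_j$. Let $x$ act on $U^1$ as $u_x$, and start at the first coordinate reached by $z_0^N$. This $(C_k*\Gp)$-automaton separates the $L_j$.
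\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{horn}, Proposition~\ref{universal} and Lemma~\ref{PL}, a flow problem at level $k$ is effectively equivalent to the $C_{k+1}$-separability of two disjoint regular languages. Proposition~\ref{shift}, with $N=|D|$, decides this by one question about complexity. This proves (2).

Separability of a finite family is a flow problem, so (1) follows for $C_k$. Lemma~\ref{half} then gives (1) for $C_k*\Gp$. For the final assertion, note that flow problems determine the $C_k$-pointlike sets, and these determine membership in $C_k$.
\end{proof}

\subsection{Proof of hardness}

We make transition semigroups small by requiring the input to name the current state in unary. Tags of a similar kind appear in~\cite{PZ18}, and a similar clock appears in~\cite{MR2}.

\begin{proof}[Proof of Theorem~\ref{hard}]
It is PSPACE-hard to decide whether the language $L$ of a given automaton is accepted by some aperiodic automaton~\cite{CH}. Let the given automaton have alphabet $X$, states $\Z/n$ and initial state $0$. Define $\mathcal D$ on $(\Z/n)^2$ and a sink, with initial state $(0,0)$ and a new letter $\mathsf t$, by
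\[
(q,j)\mathsf t=(q,j+1),\qquad (q,q)x=(qx,0)\quad(x\in X).
\]
All other transitions lead to the sink. Let $F_1$ and $F_2$ consist of the states $(q,0)$ with $q$ accepting and rejecting, respectively.

The languages $L_1,L_2$ are $\Ap$-separable exactly when $L$ is accepted by an aperiodic automaton. In one direction, let $\mathsf t$ act as the identity on an aperiodic automaton for $L$. In the other, take an aperiodic separating automaton in which $\mathsf t^m$ and $\mathsf t^{m+1}$ act identically. Every word over $X$ can be turned into a word of $L_1$ or $L_2$, according as it lies in $L$ or not, by inserting before each letter a suitable power of $\mathsf t$ with exponent at least $m$. Letting $x$ act as $\mathsf t^mx$ therefore gives an aperiodic automaton for $L$.

Regard words as partial maps on $(\Z/n)^2$. The powers of $\mathsf t$ give $n$ maps, and the words with one letter from $X$ give at most $n^2|X|$. A word beginning $\mathsf t^jx\mathsf t^{j'}x'$ is either nowhere defined or constant on a domain determined by $x$ and the residues of $j$ and $j'$. So the transition monoid $M$ of $\mathcal D$ has polynomial size. The words containing a letter from $X$ form an aperiodic ideal, since their squares have rank at most one. The quotient by this ideal is a group with zero. Thus $Mc\leqslant1$.

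Apply Proposition~\ref{shift} with $N=k$ and separation level $0$. The automaton $\mathcal S$ has complexity at most $k$ exactly when $L_1$ and $L_2$ are $\Ap$-separable. By (i)--(iii) in the proof of that proposition, its semigroup has at most $|M|+|M|\,|D|\,|H_k|^2+1$ elements. For fixed $k$ its multiplication table can therefore be computed in polynomial time.
\end{proof}

\section{A semigroup of complexity two that passes the evaluation test}\label{sec:counter}

Proposition~\ref{universal} lets us test $\Eval_0$ against an arbitrary Horn system. Every finite automaton has closed components, and inside one of them all states branch. The operations defining $M_0(L)$ describe graphs with much less branching. We give a system that detects the difference.

\subsection{The Horn system}

The alphabet is $\{\xl,\xr,\xs,\#\}$. The atoms are
\[
i,\ P_0,\ P_1,\ \gamma,\ \alpha,\ \alpha_\xl,\ \alpha_\xr,\ \alpha_\xs,\ \beta_\xl,\ \beta_\xr
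\qquad\text{and}\qquad
P_0',\ P_1',\ \gamma',\ \alpha',\ \beta,\ \delta .
\]
We call those in the second list \emph{incoming} atoms. A set is admissible if it does not contain both $i$ and $\gamma$ and is closed under the rules
\begin{gather*}
i\Rightarrow P_0,\qquad P_j'\Rightarrow P_j,\qquad P_0\wedge P_1\Rightarrow\gamma,\qquad \alpha_x\Rightarrow\alpha,\\
\gamma\Rightarrow\gamma',\qquad\alpha\Rightarrow\alpha',\qquad
\alpha_\xl\wedge\alpha_\xr\Rightarrow\beta,\qquad\beta_\xl\wedge\beta_\xr\Rightarrow\delta .
\end{gather*}
The wires are as follows:
\[
\begin{array}{rl}
x\in\{\xl,\xr\}:&(P_0,P_0),\ (P_1,P_1),\ (\gamma,\gamma),\ (\alpha_x,\alpha'),\ (\beta_x,\beta);\\[2pt]
\xs:&(P_0,P_0),\ (P_1,P_1),\ (\gamma,\gamma),\ (\alpha_\xs,\alpha'),\ (\gamma,\delta);\\[2pt]
\#:&(P_0,P_1'),\ (P_1,P_0'),\ (\alpha,\gamma').
\end{array}
\]

\begin{lem}\label{nosolution}
This system has no solution on an aperiodic automaton.
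\end{lem}

\begin{proof}
Suppose that it has one. Choose a word $v$ over $\{\xl,\xr,\xs\}$ that takes every state into a closed component for these three letters. Such a word is obtained by treating the states one after another.

We claim that if $\gamma$ holds at $qv\#$, then it holds at $q$. Indeed, $\gamma'$ holds at $qv\#$, so $\alpha$ holds at $qv$. The atom $\alpha$ passes backward along each $x\in\{\xl,\xr,\xs\}$, through $\alpha'$ and $\alpha_x$. It therefore holds throughout the component of $qv$. This component is closed, so $\alpha_\xl$ and $\alpha_\xr$ hold throughout it. In turn so do $\beta$, then $\beta_\xl$ and $\beta_\xr$, then $\delta$, and then $\gamma$. The wires $(\gamma,\gamma)$ carry $\gamma$ back to $q$, which proves the claim.

Put $q_j=q_0(v\#)^j$. The atom $P_0$ holds at $q_j$ for even $j$, and $P_1$ holds for odd $j$. By aperiodicity $q_N=q_{N+1}$ for some $N$, so $\gamma$ holds at $q_N$. By the claim it holds at $q_0$. But $i$ holds there as well, which is not admissible.
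\end{proof}

\subsection{Graphs of expressions}

Form $\mathcal P_0$ from this system. The coordinate $t$ is now trivial, and we write $\ell_C$ for $\ell_{C,1}$. Call the letters $\iota$, $\nu$, $\kappa$ and $\varepsilon_{b,g,b'}$ \emph{resets}.

Fix $N\geqslant3$ with $f^N=f^\omega$ for every relation $f$ on $L$. To an expression for an element of $M_0(L)$ we attach a directed graph whose edges carry letters. It has a source, a target, and a path between them called its \emph{spine}.
\begin{itemize}
\item The identity and the letter $\tau$ give a single vertex. Every other letter gives a single edge.
\item For a product, glue the target of the first graph to the source of the second, and concatenate the spines.
\item For $\overleftarrow f$, take the graph of $f$ and move the target to the source. The new spine is empty, and the old one becomes a \emph{branch}.
\item For $f^{\omega+\star}$, form the product of $N$ copies of the graph of $f$. Attach one more copy by identifying both of its ends with the target. If the spine of this last copy is non-empty, it becomes a \emph{loop}, and the target is its \emph{base}.
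\end{itemize}

A \emph{labelling} assigns an admissible set to each vertex, so that every edge with letter $\xl,\xr,\xs$ or $\#$ is respected and $i$ holds at the end of every reset edge. Suppose that a labelling gives $C$ to the source and $C'$ to the target. By Lemma~\ref{table} and induction on the expression, $(\ell_C,\ell_{C'})$ then belongs to the relation that the expression defines.

\begin{lem}\label{labelling}
The graph of every expression has a labelling.
\end{lem}

\begin{proof}
The spine, the branches and the loops partition the edges. Deleting the last edge of each loop leaves a tree rooted at the source. Call an edge \emph{main} unless it is the first edge of a branch or of a loop. The construction gives the following facts.
\begin{enumerate}
\item[(a)] At most one main edge leaves any vertex, and only a base can be entered by more than one edge.
\item[(b)] All edges entering a base carry the same letter. Each of them is main or is a loop of length one.
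\end{enumerate}
Fact (b) holds because every loop is attached at the end of $N$ consecutive copies of itself.

\smallskip\noindent\emph{Marks.}
We mark some edges while building the graph. When forming $f^{\omega+\star}$, suppose that the spine of $f$ has an odd number of letters $\#$, no reset and no marked edge. In that case, mark the first $\#$-edge on the spine of the second copy. A marked edge is then always preceded by another $\#$-edge on its spine, branch or loop.

Marks are placed only on a first $\#$. Hence a mark added later, by an enclosing expression, can fall only in the first of the $N$ copies.

\smallskip\noindent\emph{Status.}
Give each vertex a \emph{status} $(\phi,\chi)$, where $\emptyset\neq\phi\subseteq\Z/2$ and $\chi\in\{0,1\}$. The source has status $(\{0\},1)$. Along the edges of the tree the status changes as follows.
\begin{itemize}
\item The letters $\xl,\xr,\xs$ keep the status, except that $\chi$ becomes $0$ when the edge is the first of a branch.
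\item The letter $\#$ sets $\chi=1$. It replaces $\phi$ by $\Z/2$ if the edge is marked, and by $\phi+1$ otherwise.
\item A reset gives the status $(\{0\},1)$.
\end{itemize}
We claim the following.
\begin{enumerate}
\item[(c)] These rules also hold along the last edge of every loop, and all edges entering a given vertex start at vertices of the same status.
\end{enumerate}
Consider an occurrence of $f^{\omega+\star}$. Along the spine of any copy after the first, $\chi$ is either unchanged or set to $1$. The spine of $f$ leaves $\phi$ unchanged, sets it to a constant, or adds $1$ to it. In the last case the second copy sets $\phi=\Z/2$, and this value persists. So the status is the same at the ends of copies $2,\dots,N$. The attached copy therefore repeats the statuses of copy $N$. Induction on the expression now gives (c).

\smallskip\noindent\emph{Labels.}
Call a vertex \emph{raised} if $\phi=\Z/2$. At a vertex $v$, let $P_j$ hold when $j\in\phi$, let $\gamma$ hold when $v$ is raised, and let $i$ hold when $v$ is entered by a reset. At a raised vertex let $\alpha$ and all $\alpha_x$ and $\beta_x$ hold. At any other vertex $v$:
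\begin{itemize}
\item $\alpha$ holds when $\chi=1$;
\item $\alpha_x$ holds when $\chi=1$ and some $x$-edge leaving $v$ is not the first edge of a branch;
\item $\beta_x$ holds when some $x$-edge leaving $v$ is main or is a loop of length one.
\end{itemize}
If $v$ is entered by a letter with a wire ending in a given incoming atom, give that atom the value dictated by the wire. By (a), (b) and (c), this value does not depend on the entering edge. Of the incoming atoms not yet determined, make $P_0'$ and $P_1'$ false and the others true.

All wires are now respected, since $\xl,\xr,\xs$ preserve $\phi$. No vertex has both $i$ and $\gamma$, and the four rules in the first line of the definition follow at once from the status rules. Each of the other four rules needs checking only at a vertex $v$ where its conclusion was dictated by an entering edge $u\to v$. If $u$ is raised, that conclusion is true. So assume that $u$ is not raised. Then $v$ is not raised either, unless the edge is marked.

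\emph{The rule $\gamma\Rightarrow\gamma'$, on a $\#$-edge.} If $v$ is raised, the edge is marked. An earlier $\#$ on the same spine, branch or loop gives $\chi=1$ at $u$. So $\alpha$ holds at $u$, and $\gamma'$ holds at $v$.

\emph{The rule $\alpha\Rightarrow\alpha'$, on an $x$-edge with $x\in\{\xl,\xr,\xs\}$.} If $\chi=1$ at $v$, then $\chi=1$ at $u$ and the edge does not start a branch. So $\alpha_x$ holds at $u$, and $\alpha'$ holds at $v$.

\emph{The rule $\alpha_\xl\wedge\alpha_\xr\Rightarrow\beta$, on an $x$-edge with $x\in\{\xl,\xr\}$.} The hypothesis gives two edges leaving $v$ that do not start branches. By (a) one of them starts a loop, so $v$ is a base. By (b) the atom $\beta_x$ holds at $u$, and so $\beta$ holds at $v$.

\emph{The rule $\beta_\xl\wedge\beta_\xr\Rightarrow\delta$, on an $\xs$-edge.} By (a) the hypothesis would give a loop of length one at $v$ with letter $\xl$ or $\xr$. This contradicts (b), so the hypothesis is false.

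Every label is therefore admissible.
\end{proof}

\subsection{Proof of Theorem~\ref{counter}}

Let $S$ be the transition monoid of $\mathcal P_0$. Let $I$ consist of the elements whose image lies in a single set $G\times\{b\}$. Every non-zero ideal of $S$ contains all the $\varepsilon_{b,g,b'}$, and every $s\in I$ satisfies $s=s\varepsilon_{b,0,b}$ for some $b$. So $I$ is the unique $0$-minimal ideal, and it is regular with maximal subgroup $G$. Its $\mathcal R$-class $\{\varepsilon_{b_0,g,b}\}$ carries the given action on $G\times B$. An element $s\in S$ is determined by the products $\varepsilon_{b,0,b}\,s$, and also by the products $s\,\varepsilon_{b,0,b}$. Hence $S$ is a $\GM$ monoid.

In $\RLM(S)$ the maps of rank at most one form an aperiodic ideal. This ideal contains $\kappa$, and all other letters are partial injections. By (F2) and (F3) we have $\RLM(S)c\leqslant1$, and so $Sc\leqslant2$.

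By Lemma~\ref{nosolution} and Proposition~\ref{universal}, the automaton $\mathcal P_0$ has no aperiodic flow. By Lemma~\ref{PL}, the languages $K_0$ and $K_1$ are not $C_1$-separable. They are separated by $\mathcal P_0$ itself, completed with a sink, so $S\notin C_1$. It follows that $Sc=2$ and $\RLM(S)c=1$.

On the other hand, Lemma~\ref{labelling} shows that every element of $M_0(L)$ contains a pair $(\ell_C,\ell_{C'})$. By Lemma~\ref{evaltest}, no state of $\Eval_0$ is a contradiction. \qed

\end{document}
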